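\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\kk}{\Bbbk}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\PS}{\textup{PSPACE}}
\newcommand{\bd}{\boldsymbol\delta}
\title[Deciding Lefschetz properties]{Deciding the Lefschetz properties of graph algebras is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For a finite simple graph $G$, let $A(G)$ be the Artinian algebra defined by the edge ideal of $G$ and the squares of the variables. Nguyen and Tran asked for which graphs $A(G)$ has the weak or the strong Lefschetz property. We prove that in characteristic zero both properties are PSPACE-complete, even for graphs of bounded bandwidth with symmetric and unimodal independence polynomial. The weak Lefschetz property is also PSPACE-complete for Cohen--Macaulay graphs, and for Artinian Gorenstein algebras with a quadratic Gr\"obner basis. For families of graphs obtained by repeating one block along a path, it is undecidable whether all members have either property. In each fixed positive characteristic, by contrast, both properties of $A(G)$ can be decided in polynomial time.
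\end{abstract}
\maketitle

\section{Introduction}

Let $\kk$ be a field. To a finite simple graph $G$ one associates the Artinian algebra
\[
A(G)=\frac{\kk[x_v:v\in V(G)]}{(x_v^2:v\in V(G))+(x_ux_v:uv\in E(G))}.
\]
The monomials $x_S=\prod_{v\in S}x_v$, with $S$ in the independence complex $\Ind(G)$, form a basis. Thus the Hilbert series of $A(G)$ is the independence polynomial $I(G;x)$, whose degree is the independence number $\alpha(G)$. Nguyen and Tran \cite[Question~1.1]{NguyenTran} asked for which graphs $A(G)$ has the weak or the strong Lefschetz property (WLP and SLP). In this paper, we determine the computational complexity of their question.

The question has been answered for a number of families. These include disjoint unions of complete graphs \cite{MNS}, paths and cycles \cite{NguyenTran}, and tadpole graphs \cite{Tadpole}. The first multiplication map was settled by Dao and Nair \cite{DaoNair}. Whiskered graphs, which are Cohen--Macaulay, were studied in \cite{Cooper,HN}. Hoa \cite{Hoa} then classified both properties, over every field, for all graphs obtained by attaching at least one leaf to each vertex of a graph. He also characterized, in characteristic zero, the WLP of the Gorenstein algebras obtained from whiskered graphs by Nagata idealization. All these answers can be checked in polynomial time.

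Our main result shows that no answer of this kind should be expected in general. Recall that a graph has bandwidth at most $b$ if its vertices can be numbered so that the numbers of adjacent vertices differ by at most $b$. Such a graph has bounded degree and bounded treewidth.

\begin{theorem}\label{thm:main}
Let $\chr\kk=0$. The following problems are \PS-complete.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Given a graph $G$, decide whether $A(G)$ has the WLP, and likewise for the SLP. Both problems remain \PS-hard for graphs of bandwidth at most $621$ whose independence polynomial is symmetric and unimodal.
\item Given a graph $G$ such that $\Ind(G)$ is pure and shellable, decide whether the level algebra $A(G)$ has the WLP.
\item Given the Macaulay dual generator of an Artinian Gorenstein algebra, decide whether the algebra has the WLP. This remains \PS-hard for algebras with a quadratic Gr\"obner basis.
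\end{enumerate}
\end{theorem}

In (iii), the input is a form with integer coefficients, given by its terms with exponents in unary. Unless $\mathrm{NP}=\PS$, the theorem rules out any characterization by certificates that can be verified in polynomial time, whether they certify the property or its failure. The constant $621$ is not optimized.

For families of graphs we obtain an unconditional result. A \emph{strip family} $(G_n)_{n\geq1}$ is specified by two finite graphs $K$ and $L$ and two relations $R_0\subseteq V(K)\times V(L)$ and $R\subseteq V(L)\times V(L)$. The graph $G_n$ consists of $K$ and copies $L_1,\dots,L_n$ of $L$, where $K$ is joined to $L_1$ according to $R_0$, and $L_i$ to $L_{i+1}$ according to $R$. Paths, and tadpoles with a fixed cycle, are examples.

\begin{theorem}\label{thm:strip}
Let $\chr\kk=0$. From a Turing machine $\mathcal T$ one can compute a strip family $(G_n)$ with the following property. If $\mathcal T$, started on the blank tape, does not halt within $n$ steps, then $A(G_n)$ has the SLP. Otherwise $A(G_n)$ fails the WLP.
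\end{theorem}

Hence no algorithm classifies the Lefschetz properties of strip families (Corollary~\ref{cor:undecidable}). The characteristic matters here: for each fixed prime $p$, both properties of $A(G)$ in characteristic $p$ can be decided in polynomial time (Proposition~\ref{prop:charp}).

We know of no earlier hardness result for the WLP or the SLP. The closest results concern the homology of clique complexes. Deciding its nonvanishing is NP-hard \cite{AdamaszekStacho}, $\mathrm{QMA}_1$-hard \cite{CrichignoKohler}, and in fact \PS-complete \cite{Rudolph}. We do not use these results. They concern one prescribed degree, whereas a Lefschetz property is a condition on all degrees at once. The main difficulty is to encode a computation in one multiplication map without forcing a failure in another.

Several ingredients have precedents. Our filtrations are modeled on the decomposition in \cite[Theorem~3.1]{Hoa}, and the passage to Gorenstein algebras follows the proof of \cite[Theorem~5.2]{Hoa}. Joining two nonadjacent vertices to a clique is a device of Stevanovi\'c \cite{Stevanovic} for producing symmetric independence polynomials. Odd cycles play the same role for us as in \cite{DaoNair}. It is known that one-way arrays of automata can evaluate quantified Boolean formulas \cite{CIV,IbarraJiang}, and we prove the version that we need. Finally, storing a bit in three variables is the three-spin encoding of \cite{DiVincenzo}.

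Section~\ref{sec:centered} introduces centered modules and proves the upper bounds. Section~\ref{sec:cascade} attaches a graph to a chain of finite automata and determines its Lefschetz properties. Section~\ref{sec:hard} deduces Theorems~\ref{thm:main}(i) and~\ref{thm:strip}. Section~\ref{sec:level} treats level and Gorenstein algebras by a second construction.

\section{Centered modules and upper bounds}\label{sec:centered}

A standard graded Artinian algebra $A$ has the WLP if, for some $L\in A_1$, every map $L:A_i\to A_{i+1}$ has maximal rank. It has the SLP if, for some $L\in A_1$, every map $L^{j-i}:A_i\to A_j$ has maximal rank. We often use that if $L:A_i\to A_{i+1}$ is surjective, then so is multiplication by $L$ in all higher degrees. The letter $\ell$ always denotes the sum of the variables.

\begin{theorem}[\cite{LundqvistNicklasson,MMN}; see also {\cite[Section~2]{Hoa}}]\label{thm:canonical}
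Let $A$ be an Artinian monomial algebra over any field, and let $i<j$. Among all linear forms $L$, the rank of $L^{j-i}:A_i\to A_j$ is largest for $L=\ell$. In particular, $\ell$ tests both Lefschetz properties.
\end{theorem}

By a \emph{module} we mean a finite-dimensional, nonnegatively graded $\kk[\ell]$-module. Every module is a direct sum of strings $[a,b]=(\kk[\ell]/(\ell^{b-a+1}))(-a)$. On a tensor product, $\ell$ acts as $\ell\otimes1+1\otimes\ell$. We write $\B_q=[0,1]^{\otimes q}$ for the algebra of the edgeless graph on $q$ vertices.

\begin{definition}
A module $M$ is \emph{$c$-centered} if $\ell^{c-2i}:M_i\to M_{c-i}$ is bijective for every integer $i\leq c/2$. Equivalently, every string $[a,b]$ of $M$ has $a+b=c$.
\end{definition}

\begin{lemma}\label{lem:centered}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $M$ has a filtration whose quotients are centered, with centers between $c_-$ and $c_+$. Then $\ell^{j-i}:M_i\to M_j$ is injective for $i+j\leq c_-$ and surjective for $i+j\geq c_+$. In particular, $M$ is $c$-centered if $c_-=c_+=c$.
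\item If $M$ is $c$-centered and $M'$ is $c'$-centered, then $M\otimes M'$ is $(c+c')$-centered, provided that $\chr\kk=0$ or $\chr\kk>c+c'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear for a string, and injectivity and surjectivity are preserved by extensions. For (ii), it suffices to treat two strings. Their tensor product is a shift of $\kk[x,y]/(x^{e+1},y^{f+1})$, with $\ell=x+y$, $e\leq c$ and $f\leq c'$. This algebra has a symmetric Hilbert function. It has the SLP in characteristic zero and in characteristic greater than $e+f$ \cite{Cook,Stanley}.
\end{proof}

In particular, a centered algebra has the SLP, and its Hilbert function is symmetric and unimodal.

\begin{proposition}\label{prop:upper}
All the problems in Theorem~\ref{thm:main} belong to \PS.
\end{proposition}

\begin{proof}
The rank of an integer matrix of bit size $s$ can be computed by uniform circuits of depth $O(\log^2s)$ \cite{BGH,Mulmuley}, and hence in space $O(\log^2s)$ \cite{Borodin}. Recomputing entries whenever they are needed, we can therefore find in polynomial space the rank of an exponentially large matrix whose entries are computable in polynomial time. For $A(G)$, the matrix of $\ell^{j-i}$ is $(j-i)!$ times the inclusion matrix of the independent sets of sizes $i$ and $j$. So Theorem~\ref{thm:canonical} settles (i) and (ii).

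Now let $B$ have a dual generator $F$ of degree $D$ in $N$ variables. Then $\dim B_i$ is the rank of the matrix $((uv)\circ F)$, where $u$ and $v$ run through the monomials of degrees $i$ and $D-i$. The rank of $L:B_i\to B_{i+1}$ is the rank of $((uvL)\circ F)$, where now $\deg v=D-i-1$. These matrices have at most $2^{N+D}$ rows and columns. If $B$ has the WLP, then some product of at most $D$ minors is a nonzero polynomial in the coefficients of $L$, and its nonvanishing makes $L$ a weak Lefschetz element. Its degree is at most $D2^{N+D}$. It thus suffices to try all $L$ with integer coefficients between $0$ and $D2^{N+D}$, which takes polynomial space.
\end{proof}

\begin{proposition}\label{prop:charp}
Let $\chr\kk=p>0$. If $A(G)$ has the WLP, then $\alpha(G)\leq2p-2$. Consequently, for fixed $p$, the WLP and the SLP of $A(G)$ can be decided in polynomial time.
\end{proposition}

\begin{proof}
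Write $A=A(G)$, and note that $\ell^p=0$. Let $d$ be the first degree in which $\ell:A_d\to A_{d+1}$ is surjective. The earlier maps are injective, so $\ell^d\neq0$ and $d\leq p-1$. Moreover, $A_{d+p}=\ell^pA_d=0$, so $\alpha(G)\leq2p-2$. For fixed $p$, this inequality can be tested in polynomial time. If it holds, $A$ has polynomially bounded dimension, and we compute all ranks over $\mathbb F_p$.
\end{proof}

\section{Lefschetz properties of cascade graphs}\label{sec:cascade}

Fix nonempty finite sets $\Sigma$ of \emph{states} and $Q$ of \emph{signals}, and a signal $o\in Q$. A \emph{rule} is a map $Q\times\Sigma\to\Sigma\times Q$. A \emph{cascade} is a sequence $\bd=(\delta_1,\dots,\delta_n)$ of rules, one for each of the \emph{cells} $1,\dots,n$. Its \emph{sweep map} $P:\Sigma^n\to\Sigma^n$ sends $(a_1,\dots,a_n)$ to $(b_1,\dots,b_n)$, where
\[
s_0=o,\qquad (b_i,s_i)=\delta_i(s_{i-1},a_i)\quad(1\leq i\leq n).
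\]
We call $\bd$ \emph{odd} if every cycle of $P$ has odd length.

For $0\leq j\leq n$, let $P_j$ be the sweep map of $(\delta_1,\dots,\delta_j)$. Every cycle of $P_j$ is the projection of a cycle of $P$, and its length divides the length of that cycle. So if $\bd$ is odd, all cycles of all $P_j$ have odd length.

We now construct a graph $G(\bd)$. We add a cell $0$ and give each cell $i$ a set $T_i$ of \emph{tokens}:
\begin{align*}
T_0&=\{r_0^\varepsilon,\ \bar r_0^\varepsilon,\ w_0^\varepsilon:\varepsilon\in\Z/3\},\\
T_i&=\{r_i^\varepsilon(a),\ w_i^\varepsilon(s,a):\varepsilon\in\Z/3,\ s\in Q,\ a\in\Sigma\}\qquad(1\leq i\leq n).
\end{align*}
The superscript is the \emph{phase}. The tokens named $w$ are \emph{working}, and the others are \emph{resting}. If $\delta_i(s,a)=(b,s')$, then $w_i^\varepsilon(s,a)$ has \emph{input} $s$ and \emph{output} $s'$. The output of $w_0^\varepsilon$ is $o$. Inside the cells we draw the arrows
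\[
r_0^\varepsilon\to\bar r_0^\varepsilon\to w_0^\varepsilon\to r_0^{\varepsilon+1},
\qquad
r_i^\varepsilon(a)\to w_i^\varepsilon(s,a)\to r_i^{\varepsilon+1}(b),
\]
where again $\delta_i(s,a)=(b,s')$. Two tokens of the same cell are \emph{compatible} if they are joined by an arrow. Tokens $t\in T_{i-1}$ and $t'\in T_i$ are \emph{compatible} in exactly the following cases:
\begin{enumerate}[label=(C\arabic*)]
\item both are resting, and they have the same phase;
\item $t$ is working of phase $\varepsilon$, and $t'$ is resting of phase $\varepsilon$ or $\varepsilon+1$;
\item both are working, they have the same phase, and the output of $t$ is the input of $t'$.
\end{enumerate}
The vertices of $G(\bd)$ are the tokens and the elements of the sets
\[
Z_{-1}=\{y_*\},\qquad Z_i=\{y_i,y_i'\}\cup\{d_i^\varepsilon:\varepsilon\in\Z/3\}\quad(0\leq i\leq n).
\]
Its edges are as follows:
\begin{enumerate}[label=(E\arabic*)]
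\item distinct tokens in the same cell or in consecutive cells are adjacent unless they are compatible;
\item any two vertices of $Z_i$ are adjacent, except for $y_i$ and $y_i'$;
\item $Z_i$ is completely joined to $T_i$ for $i\geq0$, and $y_*$ is joined to all of $T_0$;
\item for $i\geq1$, the vertices $y_{i-1}$ and $y_{i-1}'$ are adjacent to the working tokens of $T_i$;
\item for $i\geq1$, the vertex $d_{i-1}^\varepsilon$ is adjacent to all tokens of $T_i$ except the working tokens of phase $\varepsilon$ and the resting tokens of phase $\varepsilon+1$.
\end{enumerate}

\begin{theorem}\label{thm:cascade}
Let $\bd$ be a cascade with $n\geq1$ cells, and let $G=G(\bd)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The polynomial $I(G;x)$ depends only on $n$, $|\Sigma|$ and $|Q|$. It is symmetric and unimodal of degree $2n+3$.
\item If $\bd$ is odd, and $\chr\kk=0$ or $\chr\kk>2n+3$, then $A(G)$ is $(2n+3)$-centered. In particular, it has the SLP.
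\item If $\bd$ is not odd, then over any field the map $\ell:A(G)_{n+1}\to A(G)_{n+2}$ does not have maximal rank. In particular, $A(G)$ fails the WLP.
\end{enumerate}
\end{theorem}

The proof needs two lemmas about an interval $J=\{i,\dots,j\}\subseteq\{0,\dots,n\}$. Consider the independent sets contained in $T_i\cup\dots\cup T_j$ that meet each of these cells. We call such a set a \emph{configuration} if it has $|J|$ elements, and a \emph{transition} if it has $|J|+1$ elements. A transition $E$ contains exactly one arrow $t\to t'$. Its \emph{source} is $E\setminus\{t'\}$ and its \emph{target} is $E\setminus\{t\}$. These are the only configurations contained in $E$.

By (C1)--(C3), a configuration consists of a run of working tokens of one phase $\varepsilon$, followed by a run of resting tokens of one phase $\varepsilon'$. Either run may be empty. If neither is, then $\varepsilon'\in\{\varepsilon,\varepsilon+1\}$. We call the configuration \emph{active} if it contains a working token or if $i=0$, and \emph{idle} otherwise.

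\begin{lemma}\label{lem:dynamics}
Every independent subset of $T_i\cup\dots\cup T_j$ that meets all cells of $J$ is a configuration or a transition. Every active configuration $S$ is the source of exactly one transition. Denoting its target by $\nu(S)$, we have:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $i\geq1$, then iterating $\nu$ leads from any active configuration to an idle one;
\item if $i=0$, then $\nu$ has a cycle of even length if and only if $P_j$ does.
\end{enumerate}
Moreover, for $i\geq1$, a transition has an idle source if and only if it contains an arrow $r_i^\varepsilon(a)\to w_i^\varepsilon(s,a)$ in the first cell $i$.
\end{lemma}

\begin{proof}
The compatibility graph of a cell is bipartite or a $9$-cycle, so an independent set has at most two tokens in each cell. A compatible pair in a cell contains a resting token, and outside cell $0$ it also contains a working token. A resting token is compatible only with resting tokens in the next cell. Hence, once a cell holds two tokens, each later cell of $J$ holds a single resting token. This proves the first assertion.

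Let $S$ be a configuration. We determine the arrows $t\to t'$ with $t\in S$ for which $S\cup\{t'\}$ is independent. There are three cases.
\begin{itemize}
\item Let $t$ be working, of phase $\varepsilon$. Then $t'$ is unique, and it is resting of phase $\varepsilon+1$. By (C2), it is compatible with its left neighbor, if there is one. It is compatible with its right neighbor exactly when the latter is resting of phase $\varepsilon+1$. So the arrow is allowed if and only if $t$ is the last working token and either $t\in T_j$ or $\varepsilon'=\varepsilon+1$.
\item Let $t$ be resting, with $t\notin T_i$. Then $t'$ is working of phase $\varepsilon'$. By (C3), its left neighbor must be working of the same phase, and this neighbor determines $t'$. By (C2), there is no obstruction on the right. So we get one arrow if $t$ is the first resting token and $\varepsilon'=\varepsilon$, and none otherwise.
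\item Let $t$ be resting, with $t\in T_i$. Then $S$ has no working token. If $i\geq1$, then $S$ is idle. If $i=0$, then $t'$ is unique, and it is allowed by (C1) or (C2).
\end{itemize}
Thus an active configuration is the source of exactly one transition, and transitions with an idle source are as described.

Under $\nu$, a nonempty working run grows one cell at a time while $\varepsilon'=\varepsilon$, until it fills $J$. It then shrinks one cell at a time until it disappears. This proves (i).

Let $i=0$, and put $S(\varepsilon,\mathbf a)=\{r_0^\varepsilon,r_1^\varepsilon(a_1),\dots,r_j^\varepsilon(a_j)\}$ for $\mathbf a\in\Sigma^j$. Every orbit of $\nu$ reaches a configuration of this form. From $S(\varepsilon,\mathbf a)$, the next such configuration is $S(\varepsilon+1,P_j(\mathbf a))$. It is reached after $2+j+(j+1)=2j+3$ steps. Hence the cycle lengths of $\nu$ are the numbers $(2j+3)\operatorname{lcm}(3,q)$, where $q$ is a cycle length of $P_j$. This proves (ii).
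\end{proof}

Put $U_J=Z_{i-1}\cup T_i\cup\dots\cup T_j$. Let $N_J$ be the ideal of $A(G[U_J])$ spanned by the monomials that involve a token from every cell of $J$.

\begin{lemma}\label{lem:interval}
Let $m=|J|$. The Hilbert series of $N_J$ does not depend on the rules. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $i\geq1$ and $\chr\kk\neq2$, then $N_J$ is $(2m+2)$-centered;
\item if $i=0$, $\chr\kk\neq2$, and all cycles of $P_j$ are odd, then $N_J$ is $(2m+1)$-centered;
\item if $i=0$ and $P_j$ has an even cycle, then $\ell$ has a nonzero kernel on $(N_J)_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $i\geq1$. Let $N'\subseteq N_J$ be the submodule spanned by the monomials that involve a working token. Then $N_J/N'$ is a direct sum of modules indexed by the idle configurations. If $S$ is idle of phase $\varepsilon'$, the vertices of $Z_{i-1}$ that can be added to $S$ are $y_{i-1}$, $y_{i-1}'$ and $d_{i-1}^{\varepsilon'-1}$. The corresponding summand has Hilbert series $x^m(1+3x+x^2)$, and $\ell^2$ acts on $x_S$ as multiplication by $2x_{y_{i-1}}x_{y_{i-1}'}$. Hence $N_J/N'$ is $(2m+2)$-centered if $\chr\kk\neq2$.

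A monomial of $N'$ involves a working token of $T_i$, say of phase $\varepsilon$. By (E4) and (E5), the only vertex of $Z_{i-1}$ that it can involve is $d=d_{i-1}^\varepsilon$. This vertex is excluded exactly when a resting token of $T_i$ of phase $\varepsilon$ is also present. By Lemma~\ref{lem:dynamics}, this happens exactly for the transitions with an idle source. Therefore $N'$ lies in degrees $m$, $m+1$ and $m+2$. The monomials $x_S$ with $S$ active form a basis of $N'_m$. The monomials $x_Ex_d$, where $E$ is a transition with an active source, form a basis of $N'_{m+2}$. These two bases are in bijection by Lemma~\ref{lem:dynamics}.

Let $u$ be a function on configurations that vanishes on the idle ones. If $E$ has active source $S$, then the coefficient of $x_Ex_d$ in $\ell^2\sum_{S'}u(S')x_{S'}$ is
\[
2\bigl(u(S)+u(\nu(S))\bigr).
\]
If all these coefficients vanish and $\chr\kk\neq2$, then $u=0$ by Lemma~\ref{lem:dynamics}(i). So $\ell^2:N'_m\to N'_{m+2}$ is bijective, and $N'$ is $(2m+2)$-centered. Now (i) follows from Lemma~\ref{lem:centered}(i).

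Suppose next that $i=0$. Since $y_*$ is adjacent to all of $T_0$, the module $N_J$ lies in degrees $m$ and $m+1$. Its bases in these degrees are indexed by the configurations and by the transitions, so the two dimensions agree. The kernel of $\ell$ in degree $m$ is the space of functions $u$ with $u(\nu(S))=-u(S)$ for all $S$. Such a function is determined by its values on the cycles of $\nu$. It vanishes on odd cycles if $\chr\kk\neq2$, while every even cycle gives a nonzero solution. Hence (ii) and (iii) follow from Lemma~\ref{lem:dynamics}(ii).

Finally, these descriptions express the Hilbert series in terms of the numbers of active configurations, idle configurations, and transitions with an idle source. Each such object is specified by its phases, the states recorded in its tokens, the length of its working run, and its token in cell $i$ (the working one, if there are two). The remaining inputs are then forced by (C3). The number of choices does not depend on the rules.
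\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cascade}]
Say that a monomial \emph{occupies} cell $h$ if it involves a token of $T_h$. Filter $A(G)$ by the ideals spanned by the monomials that occupy at least a given number of cells. The associated graded module is $\bigoplus_OM_O$, where $O\subseteq\{0,\dots,n\}$ and $M_O$ is spanned by the monomials that occupy exactly the cells in $O$.

By (E3), a monomial of $M_O$ involves no vertex of $Z_h$ with $h\in O$. The vertices that it can involve lie in the sets $U_J$, for the maximal intervals $J$ of $O$, and in the sets $Z_h$ with $h\notin O$ and $h+1\notin O$. These sets are disjoint, and there are no edges between different ones. Hence
\begin{equation}\label{eq:tensor}
M_O\cong\bigotimes_JN_J\otimes\bigotimes_{\substack{-1\leq h\leq n\\ h,\,h+1\notin O}}A(G[Z_h]).
\end{equation}

Assume the hypotheses of (ii). The algebra $A(G[Z_h])$ is $c_h$-centered, where $c_{-1}=1$ and $c_h=2$ for $h\geq0$. By Lemma~\ref{lem:interval}, the module $N_J$ is $(2|J|+c_{i-1})$-centered, where $i=\min J$. In the sum of the centers in \eqref{eq:tensor}, each index $h\in\{-1,\dots,n\}$ therefore contributes exactly $c_h$. So every $M_O$ is $(2n+3)$-centered, and (ii) follows from Lemma~\ref{lem:centered}.

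By \eqref{eq:tensor} and Lemma~\ref{lem:interval}, $I(G;x)$ does not depend on the rules. The rules $\delta_i(s,a)=(a,s)$ give an odd cascade, so (i) follows from (ii) applied over $\mathbb Q$.

Finally, for $J=\{0,\dots,n\}$, the module $M_J\cong N_J$ is an ideal of $A(G)$. If $\bd$ is not odd, Lemma~\ref{lem:interval}(iii) gives a nonzero kernel in degree $n+1$. Since $\dim A(G)_{n+1}=\dim A(G)_{n+2}$ by (i), this proves (iii).
\end{proof}

\section{Hardness and undecidability}\label{sec:hard}

Consider a quantified Boolean formula
\[
\Phi=\mathsf Q_k\xi_k\cdots\mathsf Q_1\xi_1\,(C_1\wedge\dots\wedge C_m),
\]
where the $C_h$ are clauses. Deciding whether $\Phi$ is true is \PS-complete \cite{StockmeyerMeyer}. Let $*_j$ denote $\wedge$ if $\mathsf Q_j=\forall$, and $\vee$ if $\mathsf Q_j=\exists$.

We define a cascade $\bd_\Phi$ with $n=(m+2)k+1$ cells. A state in $\Sigma=\{0,1,2\}\times\{0,1\}$ consists of a \emph{digit} and a \emph{bit}. The first $n-1$ cells form blocks $0,\dots,m+1$ of length $k$. The digits of a block are read as a ternary counter, with the least significant digit first. They also encode a truth assignment, in which $\xi_j$ is true if the $j$-th digit is nonzero. A sweep acts as follows.
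\begin{enumerate}[label=(\arabic*)]
\item Counter $0$ is increased by one modulo $3^k$. The sweep is called \emph{final} if this counter overflows.
\item For $1\leq h\leq m$, block $h$ evaluates $C_h$ at its own assignment, using the old digits, and its counter is increased by one modulo $3^k$. Let $v$ be the conjunction of the $m$ values.
\item Counter $m+1$ is increased by one modulo $3^k$. Its first cell always receives a carry. If its $j$-th cell receives a carry, that cell replaces its bit $\rho$ by $v$ if the old digit is $0$, and by $\rho*_jv$ otherwise. It then passes on its new bit as the new value of $v$.
\item In a final sweep, all new digits in the blocks are set to $0$. The last cell flips its bit if the sweep is final and the value $v$ that it receives is $1$.
\end{enumerate}
Nothing else changes. Information moves only from left to right, and it consists of four bits: whether the sweep is final, the carry, the value of the current clause so far, and $v$. So this is a cascade with $Q=\{0,1\}^4$, and it can be computed from $\Phi$ in polynomial time.

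\begin{lemma}\label{lem:qbf}
From any initial state a final sweep eventually occurs, and after it all counters are zero. If all counters are zero, then the next final sweep is the $3^k$-th one, and in that sweep the last cell receives the truth value of $\Phi$. Moreover, $\bd_\Phi$ is odd if and only if $\Phi$ is false.
\end{lemma}

\begin{proof}
The first assertion is clear. If the counters start at zero, they remain equal, and they overflow together in the $3^k$-th sweep. Let $\Phi_j(\xi_{j+1},\dots,\xi_k)$ be the formula obtained from $C_1\wedge\dots\wedge C_m$ by applying the innermost $j$ quantifiers.

We claim that whenever the $j$-th cell of block $m+1$ receives a carry, it receives the value of $\Phi_{j-1}$ at the current assignment. This holds for $j=1$ by step (2). Suppose that it holds for $j$, and that the $j$-th cell passes on a carry. The last three carries that this cell received arrived when its digit was $0$, $1$ and $2$, and the higher digits were the same each time. So the value it passes on is
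\[
\Phi_{j-1}(0,\xi_{j+1},\dots)*_j\Phi_{j-1}(1,\xi_{j+1},\dots)*_j\Phi_{j-1}(1,\xi_{j+1},\dots)=\Phi_j(\xi_{j+1},\dots).
\]
This proves the claim. It also shows that the final sweep delivers $\Phi_k=\Phi$ to the last cell, and that it leaves the bits of block $m+1$ with values depending only on $\Phi$.

Take a cycle of $P$ and a state on it that directly follows a final sweep. By the above, $P^{3^k}$ fixes the first $n-1$ cells of this state, and it flips the last bit exactly when $\Phi$ is true. If $\Phi$ is false, the length of the cycle divides $3^k$. If $\Phi$ is true, the length divides $2\cdot3^k$ but not $3^k$, so it is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
The graph $G=G(\bd_\Phi)$ can be computed in polynomial time. By Theorem~\ref{thm:cascade} and Lemma~\ref{lem:qbf}, $A(G)$ has the SLP if $\Phi$ is false, and fails the WLP if $\Phi$ is true. Also, $I(G;x)$ is symmetric and unimodal.

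Order the vertices by the groups $Z_{-1}$, $T_0\cup Z_0$, \dots, $T_n\cup Z_n$. Each group has at most $3\cdot6\cdot17+5=311$ vertices, and every edge lies within one group or joins consecutive groups. So the bandwidth is at most $621$. Since \PS{} is closed under complements, both problems are \PS-hard. They lie in \PS{} by Proposition~\ref{prop:upper}.
\end{proof}

By taking a prime between $2n+3$ and $4n+6$, the same proof shows that both problems are \PS-hard when a positive characteristic is part of the input.

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
We may assume that $\mathcal T$ has a two-way infinite tape, and that its configuration no longer changes once it has halted. Let $\Gamma$ consist of the tape symbols and the pairs of a tape symbol and a machine state, and let $0\in\Gamma$ be the blank. Call an element of $\Gamma$ \emph{halting} if it contains a halting state.

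Let $c_i:\Z\to\Gamma$ describe the machine after $i$ steps, translated $i$ places to the right. Then $c_i$ is supported on $\{0,\dots,2i\}$, and there is a map $\varphi:\Gamma^3\to\Gamma$ with
\[
c_{i+1}(t)=\varphi\bigl(c_i(t-2),c_i(t-1),c_i(t)\bigr).
\]
The sequence $c_i$ has exactly one halting entry if $\mathcal T$ halts within $i$ steps, and none otherwise.

Put $Q=\{0,1\}\times\Gamma$, $o=(1,c_0(0))$, and $\Sigma=\Z/3\times\Gamma^2\times\Z/2$. Write $\mathbf 1[\,\cdot\,]$ for the truth value of a statement. We define a single rule $\delta$. Given the signal $(\mu,\gamma)$ and the state $(\kappa,\gamma_2,\gamma_1,\rho)$, set
\[
\kappa'=\kappa+\mu,\qquad
\bar\gamma=\begin{cases}\gamma&\text{if }\kappa'=0,\\0&\text{otherwise,}\end{cases}
\qquad\gamma'=\varphi(\gamma_2,\gamma_1,\bar\gamma).
\]
The new state is $(\kappa',\gamma_1,\bar\gamma,\rho+\mathbf 1[\gamma'\text{ is halting}])$, and the outgoing signal is $(\mu\cdot\mathbf 1[\kappa'=0],\gamma')$. The graphs $G_n=G(\delta,\dots,\delta)$, with $n$ copies of $\delta$, form a strip family. The graph $K$ has vertex set $Z_{-1}\cup T_0\cup Z_0$, and $L_i$ has vertex set $T_i\cup Z_i$.

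Regard a cycle of the sweep map as a periodic sequence of sweeps indexed by $t\in\Z$. Let $s_i(t)$ be the signal that leaves cell $i$ in sweep $t$, with $s_0(t)=o$. We claim that $s_i$ has period $3^i$ and that, for some $t_i$,
\[
s_i(t_i+t)=(\mathbf 1[t=0],c_i(t))\qquad(0\leq t<3^i).
\]
This is clear for $i=0$. Assume it for $i$. The counter $\kappa$ of cell $i+1$ advances exactly at the times congruent to $t_i$ modulo $3^i$. Let $t_{i+1}$ be such a time at which it becomes zero. Then $\bar\gamma$ has period $3^{i+1}$. At time $t_{i+1}+t$, it equals $c_i(t)$ for $0\leq t<3^i$, and it equals $0$ for $3^i\leq t<3^{i+1}$. Since $2i<3^i$, it equals $c_i(t)$ in the whole range $-2\leq t<3^{i+1}$. The claim for $i+1$ follows.

Consequently, the state of cell $i$, apart from $\rho$, has period $3^i$. The bit $\rho$ flips once in each such period if $\mathcal T$ halts within $i$ steps, and never otherwise. If $\mathcal T$ does not halt within $n$ steps, every cycle length divides $3^n$. Otherwise every cycle length divides $2\cdot3^n$ but not $3^n$. Theorem~\ref{thm:cascade} completes the proof.
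\end{proof}

\begin{corollary}\label{cor:undecidable}
Let $\chr\kk=0$. It is undecidable whether all members of a given strip family have the WLP, and whether infinitely many do. The class of graphs $G$ for which $A(G)$ has the WLP is not definable in monadic second-order logic, even with counting modulo fixed integers. The same statements hold for the SLP.
\end{corollary}

\begin{proof}
For the families in Theorem~\ref{thm:strip}, each of the stated conditions is equivalent to $\mathcal T$ not halting. A strip family is generated by a hyperedge replacement grammar that can be computed from its data. By Courcelle's theorem \cite{Courcelle}, it is decidable whether all graphs generated by a given such grammar satisfy a given sentence of counting monadic second-order logic. A defining sentence would therefore solve the halting problem.
\end{proof}

\section{Level and Gorenstein algebras}\label{sec:level}

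Throughout this section, $\chr\kk=0$. The algebras of Section~\ref{sec:cascade} are not level, so we need a different construction.

A \emph{program} has Boolean variables numbered $1,\dots,r$, with $r\geq2$ even, and a finite set $\Lambda$ of \emph{lines}. A \emph{state} is a pair $(\lambda,\beta)\in\Lambda\times\{0,1\}^r$. Each line $\lambda$ is of one of three kinds.
\begin{itemize}
\item A \emph{stop}. The state $(\lambda,\beta)$ has no successor.
\item A \emph{test} $(i,\mu_0,\mu_1)$, with $\mu_0,\mu_1\in\Lambda\setminus\{\lambda\}$. The successor of $(\lambda,\beta)$ is $(\mu_{\beta_i},\beta)$.
\item An \emph{assignment} $(i,\eta,\mu)$, with $\eta\in\{0,1\}$ and $\mu\in\Lambda\setminus\{\lambda\}$. The successor of $(\lambda,\beta)$ is $(\mu,\beta)$ if $\beta_i=\eta$. Otherwise it is $(\lambda,\beta')$, where $\beta'$ is obtained from $\beta$ by flipping $\beta_i$.
\end{itemize}
We assume that not all lines are stops. The program \emph{loops} if the successor map has a cycle.

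\begin{lemma}\label{lem:program}
It is \PS-hard to decide whether a program loops.
\end{lemma}

\begin{proof}
Given $\Phi$, store the state of each cell of $\bd_\Phi$ in three variables, and add an unused variable if necessary. The program performs sweeps forever, keeping the current cell and signal in its line. To process a cell, it tests the three variables and then assigns their new values. It stops if it reads one of the two unused codes, or if the last cell receives $v=0$ in a final sweep. This program has polynomial size.

An infinite run eventually consists of complete sweeps, so it forces $\Phi$ to be true by Lemma~\ref{lem:qbf}. Conversely, if $\Phi$ is true, a run that begins a sweep with all counters zero and valid codes never stops.
\end{proof}

Fix a program. Let $V=\{a_i,b_i,c_i:1\leq i\leq r\}$, write $|V|=3r=2k$, and put
\[
\pi_i^0=\{a_i,b_i\},\qquad\pi_i^1=\{a_i,c_i\},\qquad\pi_i^*=\{b_i,c_i\}.
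\]
We form a network with nodes $\Lambda\cup\{\infty\}$ and labeled arcs. A test $\lambda=(i,\mu_0,\mu_1)$ gives arcs $\lambda\to\mu_0$ and $\lambda\to\mu_1$, with labels $\pi_i^0$ and $\pi_i^1$. An assignment $\lambda=(i,\eta,\mu)$ gives an arc $\lambda\to\mu$ with label $\pi_i^\eta$, and an arc $\lambda\to\infty$ with label $\pi_i^*$.

We regard the elements of $V$ as variables. Let $W$ be the space of squarefree polynomials in $V$, and let $\partial$ denote the sum of all partial derivatives. For an arc $\gamma$ with label $\{y,y'\}$, let $D_\gamma\subseteq W$ consist of the products $(y-y')u$, where $u$ is a squarefree polynomial in $V\setminus\{y,y'\}$. For a family $(h_\gamma)\in\bigoplus_\gamma D_\gamma$ and a node $\lambda$, put
\[
h_\lambda=\sum_{\gamma\text{ leaves }\lambda}h_\gamma-\sum_{\gamma\text{ enters }\lambda}h_\gamma.
\]
The family is a \emph{circulation} if $h_\lambda=0$ for all $\lambda\in\Lambda$. Then $h_\infty=0$ as well, because the $h_\lambda$ sum to zero over all nodes. A circulation is \emph{harmonic} if every $h_\gamma$ is homogeneous of degree $k$ and satisfies $\partial h_\gamma=0$.

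\begin{lemma}\label{lem:circulation}
There is a nonzero harmonic circulation if and only if the program loops.
\end{lemma}

\begin{proof}
The squarefree polynomials in $a_i,b_i,c_i$ have a basis consisting of
\[
u_i^0=a_i-b_i,\quad u_i^1=a_i-c_i,\quad v_i^0=(a_i-b_i)c_i,\quad v_i^1=(a_i-c_i)b_i,
\]
and the four elementary symmetric polynomials of degrees $0,\dots,3$. We call the last four \emph{inert}. Taking products, with one factor for each $i$, we obtain a basis $\mathcal W$ of $W$.

If $\gamma$ has label $\pi_i^\eta$, then the elements of $\mathcal W$ with $i$-th factor $u_i^\eta$ or $v_i^\eta$ form a basis of $D_\gamma$. Note that
\[
u_i^0-u_i^1=c_i-b_i,\qquad v_i^0-v_i^1=(c_i-b_i)a_i.
\]
So if $\gamma$ has label $\pi_i^*$, then $D_\gamma$ has a basis of differences $\omega-\omega'$, where $\omega,\omega'\in\mathcal W$ differ only in the superscript of the $i$-th factor.

Let the program act on $\Lambda\times\mathcal W$, reading the superscripts as the values of the variables. A pair has no successor if its line is a stop or refers to an inert factor. In the bases above, the map $(h_\gamma)\mapsto(h_\lambda)_{\lambda\in\Lambda}$ is, up to signs of columns, the oriented incidence matrix of the resulting directed graph. Each vertex of this graph has at most one outgoing edge. Hence a nonzero circulation exists only if there is a directed cycle. Such a cycle never refers to an inert factor. Giving the corresponding variables the value $0$, we see that the program loops.

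Conversely, for $\beta\in\{0,1\}^r$, put
\[
h(\beta)=\prod_{j=1}^{r/2}\Bigl(u_{2j-1}^{\beta_{2j-1}}v_{2j}^{\beta_{2j}}-v_{2j-1}^{\beta_{2j-1}}u_{2j}^{\beta_{2j}}\Bigr).
\]
These polynomials are linearly independent and have degree $k$. Since $\partial v_i^\eta=u_i^\eta$ and $\partial u_i^\eta=0$, we have $\partial h(\beta)=0$.

Suppose that the program has a cycle of states. For each step $(\lambda,\beta)\to(\mu,\beta)$ of the cycle, add $h(\beta)$ to the corresponding arc $\lambda\to\mu$. For each step $(\lambda,\beta)\to(\lambda,\beta')$, add $h(\beta)-h(\beta')$ to the arc $\lambda\to\infty$. Each term lies in the required space $D_\gamma$, and the sums $h_\lambda$ telescope to zero. This harmonic circulation is nonzero, because steps of the first kind occur, and different steps along one arc have different $\beta$.
\end{proof}

We now define a graph $H$. Its vertices are the elements of $V$, a vertex $z_\lambda$ for each node $\lambda$, and three vertices $e_\gamma,f_\gamma,t_\gamma$ for each arc $\gamma$. Its edges are as follows:
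\begin{enumerate}[label=(H\arabic*)]
\item the vertices $z_\lambda$ are pairwise adjacent;
\item vertices belonging to different arcs are adjacent;
\item the three vertices of $\gamma$ are adjacent to $z_\lambda$ unless $\lambda$ is an end of $\gamma$;
\item if $\gamma$ has label $\{y,y'\}$, taken in a fixed order, then $y,e_\gamma,f_\gamma,y',t_\gamma$ form a $5$-cycle in this order.
\end{enumerate}

\begin{lemma}\label{lem:shell}
The complex $\Ind(H)$ is pure and shellable, with facets of size $2k+1$. The number of facets is linear in $|\Lambda|$.
\end{lemma}

\begin{proof}
The facets that contain no vertex of an arc are the sets $V\cup\{z_\lambda\}$. We list these first, in any order. An arc $\gamma:\lambda\to\mu$ with label $\{y,y'\}$ contributes eight further facets. Dropping the index $\gamma$, they are the unions of $V\setminus\{y,y'\}$ with the sets
\[
y'ez_\lambda,\quad y'ez_\mu,\quad yfz_\lambda,\quad yfz_\mu,\quad etz_\lambda,\quad etz_\mu,\quad ftz_\lambda,\quad ftz_\mu.
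\]
We list them in this order, one arc after another. Each has a unique minimal new face, namely $e$, $ez_\mu$, $f$, $fz_\mu$, $t$, $tz_\mu$, $ft$ and $ftz_\mu$, respectively. So this is a shelling.
\end{proof}

\begin{proposition}\label{prop:level}
Let $A=A(H)$. The map $\ell:A_i\to A_{i+1}$ is injective for $i\leq k$ and is not injective for $i=k+1$. For $i=k+1$, it is surjective if and only if the program does not loop.
\end{proposition}

\begin{proof}
We identify vertices with their variables. Let $I_\gamma$ be the ideal of $A$ generated by $e_\gamma,f_\gamma,t_\gamma$. The sum of these ideals is direct by (H2). The quotient of $A$ by this sum is the tensor product of $\B_{2k}$ with the algebra of a complete graph. The latter is a sum of strings $[0,1]$ and $[1,1]$. Moreover,
\[
I_\gamma\cong\B_{2k-2}\otimes([0,1]\oplus[1,1])\otimes Y.
\]
Here the middle factor comes from the two ends of $\gamma$, and $Y$ is the ideal generated by $e,f,t$ in the algebra of the $5$-cycle. The module $Y$ has basis $e,f,t$ in degree one and basis $ey',fy,et,ft$ in degree two. Since
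\[
\ell e=ey'+et,\qquad\ell f=fy+ft,\qquad\ell t=et+ft,
\]
we have $Y\cong[1,2]^{\oplus3}\oplus[2,2]$.

Thus $A$ has a filtration by centered modules with centers at least $2k+1$. By Lemma~\ref{lem:centered}, $\ell$ is injective in degrees $i\leq k$. The ideal $I_\gamma$ has a summand $\B_{2k-2}\otimes[0,1]\otimes[1,2]\cong\B_{2k}(-1)$. Its dimension drops from degree $k+1$ to degree $k+2$, so $\ell$ is not injective in degree $k+1$.

Identify the dual of $A$ with the space of squarefree polynomials whose monomials are independent sets. The transpose of $\ell$ is then $\partial$. We must find all $g$ of degree $k+2$ with $\partial g=0$. Write $g=g_0+\sum_\gamma g_\gamma$, where $g_\gamma$ collects the terms that involve a vertex of $\gamma$. If $\partial g=0$, then $g_\gamma$ is a functional on $(I_\gamma/\ell I_\gamma)_{k+2}$.

The ideal $I_\gamma$ is a direct sum of centered modules with centers at most $2k+4$. The center $2k+4$ is attained only by $\B_{2k-2}\otimes[1,1]\otimes[2,2]$. By Lemma~\ref{lem:centered}, it follows that
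\begin{equation}\label{eq:coker}
\dim(I_\gamma/\ell I_\gamma)_{k+2}=\dim(\B_{2k-2}/\ell\B_{2k-2})_{k-1}.
\end{equation}
For $\gamma:\lambda\to\mu$ with label $\{y,y'\}$, put $K_\gamma=t(e-f)-ey'+fy$, so that $\partial K_\gamma=y-y'$. Let $u$ be a squarefree form of degree $k-1$ in $V\setminus\{y,y'\}$ with $\partial u=0$. Then
\[
\partial\bigl((z_\lambda-z_\mu)K_\gamma u\bigr)=(z_\lambda-z_\mu)(y-y')u.
\]
The right side involves no vertex of $\gamma$, so $(z_\lambda-z_\mu)K_\gamma u$ is a functional on $(I_\gamma/\ell I_\gamma)_{k+2}$. By \eqref{eq:coker}, every such functional has this form. Hence $g_\gamma=(z_\lambda-z_\mu)K_\gamma u_\gamma$ for a unique such form $u_\gamma$. Put $h_\gamma=(y-y')u_\gamma$. As $u_\gamma$ varies, $h_\gamma$ runs through all elements of $D_\gamma$ of degree $k$ that are killed by $\partial$.

Write $g_0=g'+\sum_\lambda z_\lambda g_\lambda$, with $g',g_\lambda\in W$ of degrees $k+2$ and $k+1$. The coefficient of $z_\lambda$ in $\partial g$ is $\partial g_\lambda+h_\lambda$, and it must vanish. Applying $\partial$ gives $\partial^2g_\lambda=0$. Since $\B_{2k}$ is $2k$-centered, $g_\lambda=0$, and so $h_\lambda=0$. It remains that $\partial g'=0$, which forces $g'=0$ for the same reason.

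Thus $g$ determines, and is determined by, a harmonic circulation. Conversely, every harmonic circulation gives an element $g=\sum_\gamma g_\gamma$ with $\partial g=0$. The last assertion now follows from Lemma~\ref{lem:circulation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)} and \textup{(iii)}]
By Proposition~\ref{prop:level} and Theorem~\ref{thm:canonical}, $A=A(H)$ has the WLP if and only if the program does not loop. The graph $H$ can be computed in polynomial time. So (ii) follows from Lemmas~\ref{lem:program} and~\ref{lem:shell} and Proposition~\ref{prop:upper}.

The algebra $A$ is level of socle degree $2k+1$. Let $B$ be its Nagata idealization, with $B_i=A_i\oplus(A_{2k+2-i})^*$. This is a standard graded Artinian Gorenstein algebra of socle degree $2k+2$. Its dual generator is
\[
F=\sum_SY_S\prod_{v\in S}X_v,
\]
where $S$ runs through the facets of $\Ind(H)$ and the $Y_S$ are new variables. D'Al\`i and Venturello \cite{DaliVenturello} proved that such an algebra has a quadratic Gr\"obner basis when the complex is pure, flag and shellable; see also \cite[Theorem~4.4 and Lemma~4.5]{HN}. By Lemma~\ref{lem:shell}, this applies to $B$, and $F$ can be written down in polynomial time. It remains to show that $B$ has the WLP exactly when $\ell:A_{k+1}\to A_{k+2}$ is surjective.

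Suppose that this map is surjective. Multiplication by $(\ell,0)$ from $B_{k+1}$ to $B_{k+2}$ is its direct sum with the transpose of the injective map $\ell:A_k\to A_{k+1}$. So it is surjective. Surjectivity in higher degrees follows, and Gorenstein duality gives injectivity in degrees at most $k$. Hence $B$ has the WLP.

Conversely, let $L$ be a weak Lefschetz element of $B$. If $L:B_{k+1}\to B_{k+2}$ is injective, its dual $L:B_k\to B_{k+1}$ is surjective. So in either case $L:B_{k+1}\to B_{k+2}$ is surjective. Passing to the quotient $A$ of $B$, we obtain a linear form that maps $A_{k+1}$ onto $A_{k+2}$. By Theorem~\ref{thm:canonical}, $\ell$ does so too.

Therefore $B$ has the WLP if and only if the program does not loop, and (iii) follows.
\end{proof}

\end{document}
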